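# The cost of cancellation in reset Petri nets and workflow nets

Claude

*Autonomous unpublished manuscript*

## Abstract

Reset arcs model cancellation in Petri nets and workflow nets. They make coverability Ackermann-complete and soundness undecidable. Blondin et al. found a decidable property between generalised soundness and $1$-soundness, and left open whether an easier one exists.

We determine the complexity of coverability for every pattern of cancellation regions. It depends on one number, the *rank* $d$ of the pattern, which is computable in polynomial time. Coverability is EXPSPACE-complete if $d=1$, and complete for the fast-growing class $\mathbf F_{d+1}$ otherwise. In particular, it is Tower-complete with two reset arcs and Ackermann-complete with two reset transitions.

The rank also governs in-between soundness. In general, every in-between property is Ackermann-hard. For a fixed pattern, the easiest one is PSPACE-complete if $d=1$, elementary if $d=2$, and exactly at level $d$ of the Grzegorczyk hierarchy otherwise. Finally, we characterise the patterns for which $1$-soundness itself is decidable.

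## 1 Introduction

Business processes are commonly modelled by *workflow nets*. These are Petri nets in which a case starts as a token in an initial place $i$ and should end as a token in a final place $f$. Languages such as YAWL and BPMN also let an activity cancel others. In a net, this is expressed by *reset arcs*: a transition empties a set of places, called its *region*.

### 1.1 Soundness and coverability

A workflow net is *$k$-sound* if $k$ cases can always be completed without leaving tokens behind. It is *generalised sound* if this holds for every $k$. Without resets, these properties are EXPSPACE-complete and PSPACE-complete respectively [5]. With resets, both are undecidable [2, 4].

Blondin, Finkel, Hofman, Mazowiecki and Offtermatt [4] proposed a way around this. They exhibited a decidable property that follows from generalised soundness and implies $1$-soundness. Their algorithm takes Ackermannian time, and they left open whether another such *in-between* property is easier.

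Behind this question lies *coverability*, the basic decidable problem for reset nets [7]. It is EXPSPACE-complete without resets [10, 13] and Ackermann-complete with them [8, 17]. The Ackermann lower bound uses an unbounded number of independently reset places. It does not say what a given way of using cancellation costs.

### 1.2 Our contribution

A *pattern* is a finite family of regions. Fixing a pattern fixes which sets may be reset, and leaves the rest of the net arbitrary. We associate a *rank* with each pattern (Section 3). It is $1$ exactly when the regions are *nested*, i.e. totally ordered by inclusion. Our main result is as follows.

**Theorem 1.** *Let $H$ be a pattern of rank $d$. Coverability for reset Petri nets that follow $H$ is EXPSPACE-complete if $d=1$, and $\mathbf F_{d+1}$-complete if $d\ge2$.*

The upper bounds are largely uniform in $H$. This gives the following.

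**Corollary 2.** *Coverability is*

1. *EXPSPACE-complete with one reset arc, and $\mathbf F_{r+1}$-complete with $r\geq2$ reset arcs or resetable places;*
2. *Ackermann-complete with two reset transitions;*
3. *elementary for a class of patterns iff all of them are nested, and primitive recursive iff their ranks are bounded.*

We then answer the question of [4]. Below, $\mathscr F_d$ is the $d$-th level of the Grzegorczyk hierarchy, indexed so that $\mathscr F_2$ means elementary.

**Theorem 3.** *Let $k\ge1$. Every $k$-in-between property is Ackermann-hard, already for nets with two reset transitions. For nets that follow a fixed pattern of rank $d$:*

1. *if $d=1$, some $k$-in-between property is in PSPACE, and all are PSPACE-hard;*
2. *if $d=2$, some $k$-in-between property is elementary;*
3. *if $d\ge3$, some $k$-in-between property is in $\mathscr F_d$, and all are $\mathbf F_d$-hard, hence outside $\mathscr F_{d-1}$.*

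One property gives all the upper bounds. It involves only coverability and linear equations. Our last result tells when no approximation is needed.

**Theorem 4.** *Let $H$ be a pattern. If any two incomparable regions of $H$ together contain all places of $H$, then $k$-soundness is decidable for nets that follow $H$. Otherwise, $1$-soundness is undecidable for these nets.*

So $1$-soundness is decidable with two reset transitions, and undecidable with three reset arcs.

### 1.3 Further related work

The closest result is due to Schmitz [16]: reachability in lossy counter machines with $d\ge3$ counters is $\mathbf F_d$-complete. In our terms, there are $d$ singleton regions and no other counters. We allow arbitrary regions and any number of other places.

Our upper bound combines Rackoff's induction [13] with an idea from [16], namely that new elements of the backward algorithm are bounded in terms of the earlier ones. Our lower bound follows Schnoebelen's scheme [17]: produce a budget, simulate a machine, and check the budget by a weak inverse computation. The new ingredients are a min-max characterisation of the rank, and a way of computing inverses when counters cannot be reset individually.

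Section 6 uses the full reset runs of [4], and the lattice description of reachable markings from van Hee, Sidorova and Voorhoeve [9]. Reachability with nested resets is decidable [1, 14], and acyclic reset nets are studied in [6]. The nested reset counter systems of [3] are a different model, with higher-order counters.

### 1.4 Paper organization

Section 2 fixes notation and Section 3 introduces the rank. Sections 4 and 5 prove the upper and lower bounds of Theorem 1 and Corollary 2. Section 6 proves Theorem 3, and Section 7 proves Theorem 4.

## 2 Preliminaries

We write $[a..b]$ for $\{a,\dots,b\}$, and $g^n$ for the $n$-th iterate of $g$. Vectors are ordered componentwise, and written as multisets such as $\{p\colon 2\}$.

### 2.1 Fast-growing complexity

Let $A_1(n)=2n$ and $A_{d+1}(n)=A_d^n(1)$. For $d\geq2$, the class $\mathscr F_d$ consists of the problems and functions computable in time $A_d^a(n)$ for some constant $a$. For $d\ge3$, the class $\mathbf F_d$ consists of the problems decidable in time $A_d(p(n))$ for some $p\in\mathscr F_{d-1}$. Hardness for $\mathbf F_d$ refers to reductions in $\mathscr F_{d-1}$, and Tower is $\mathbf F_3$. See [15].

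A *Minsky machine* has two counters with increments, decrements and zero tests. We use the following *bounded halting problem*: given such a machine and $n\ge 1$ in unary, is there a run from $q_{\rm src}(0,0)$ to $q_{\rm tgt}(0,0)$ on which the sum of the counters never exceeds $A_d(n)$? This problem is $\mathbf F_d$-hard for fixed $d\ge3$, and Ackermann-hard for $d=n$ [15, Sections 2.3.2 and 4.1]. The usual encoding into two counters has an elementary cost, which these classes absorb.

### 2.2 Reset Petri nets and counter systems

A *reset Petri net* has finite sets $P$ of places and $T$ of transitions. Each $t\in T$ has inputs ${}^\bullet t\subseteq P$, outputs $t^\bullet\subseteq P$, and a possibly empty region. It is enabled in a marking $\mathbf m\in\mathbb N^P$ if $\mathbf m\ge{}^\bullet t$. Firing it subtracts ${}^\bullet t$, empties the region, and adds $t^\bullet$. The *coverability problem* asks, for markings $\mathbf m,\mathbf m'$ in binary, whether $\mathbf m$ can reach a marking above $\mathbf m'$.

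A *pattern* is a finite family of nonempty finite sets. The pattern of a net consists of its nonempty regions. The net *follows* $H$ if its pattern is a subfamily of $H$, up to renaming. Places that lie in no region are *ordinary*.

A *counter system over $(C,H)$*, where $\bigcup H\subseteq C$, has finitely many control states and a set $C$ of counters over $\mathbb N$. A transition changes the state, and either adds a vector of $\{-1,0,1\}^C$ or resets a region of $H$. A net becomes a counter system by splitting each transition into three steps.

Conversely, a counter system becomes a net with one place per state. We implement a reset of $R$ from $q$ to $q'$ with a fresh *waiting* place $w$ and transitions
$$q\to w+\mathit{call}_R,\qquad \mathit{call}_R\to\mathit{done}_R\ \text{ (resetting $R$)},\qquad w+\mathit{done}_R\to q'.\tag{1}$$
The middle transition is shared, so the net has one reset transition per region.

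Configurations are comparable only if they have the same state. The *norm* of a configuration is its largest counter value. The norm $\|X\|$ of an upward closed set $X$ is the largest norm of a minimal element. The set $\mathrm{Pre}^*(X)$ of configurations that can reach $X$ is again upward closed.

### 2.3 Workflow nets and soundness

A *reset workflow net* has a place $i$ that is the output of no transition, and a place $f$ that is neither an input nor reset. Every place and transition lies on a path of input and output arcs from $i$ to $f$.

The net is *$k$-sound* if every marking reachable from $\{i\colon k\}$ can reach $\{f\colon k\}$. It is *up-to-$k$ sound* if it is $j$-sound for all $j\in[1..k]$, and *generalised sound* if it is $j$-sound for all $j\geq1$. Following [4], a property is *$k$-in-between* if it follows from generalised soundness and implies up-to-$k$ soundness.

A transition is *nonredundant* if it occurs in a run from some $\{i\colon j\}$. Since every transition has an output and $f$ never loses tokens,
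$$\text{no marking }\mathbf m>\{f\colon j\}\text{ can reach }\{f\colon j\}.\tag{2}$$

## 3 The rank of a pattern

We say that a region $R$ *spares* the places of a set $V$ that lie outside $R$. Intuitively, a pattern is powerful if many values can survive while all places keep being reset. We measure this in two ways.

A *layering* of $H$ is a sequence $H=H_0\supsetneq H_1\supsetneq\dots\supsetneq H_m=\emptyset$. The *cost* of the layer $H_j\setminus H_{j+1}$ is the largest number of places of $\bigcup H_j$ spared by one of its regions. The cost of the layering is the sum of these costs. The *rank* of $H$ is one plus the least cost of a layering.

A *ladder* of height $\rho$ consists of nonempty sets $V_1\supseteq\dots\supseteq V_\rho$ and integers $s_1,\dots,s_\rho\ge1$ such that:

- $V_j$ is the union of the regions $R\subseteq V_j$ with $|V_j\setminus R|\ge s_j$, which we call *$j$-regions*;
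- $s_{j+1}+|V_j\setminus V_{j+1}|\ge s_j+1$ for all $j<\rho$.

By induction on $j$, every ladder satisfies
$$s_j+|V_1\setminus V_j|\ge j\quad\text{and}\quad |V_j|\ge s_j+1,\quad\text{hence}\quad |V_1|\ge\rho+1\ \text{ if }\rho\geq1.\tag{3}$$

**Proposition 5.** *The least cost of a layering equals the greatest height of a ladder. It is computable in polynomial time.*

*Proof.* Let $U=\bigcup H$. Consider a ladder, and a layering whose first layer costs $k$. By (3), each $j$-region spares at least $j$ places of $U$. So the sets $V_j$ with $j>k$ form a ladder of $H_1$. By induction on the number of layers, the height is at most the cost.

We now build a layering and a ladder of the same value, by induction on $|H|$. The empty pattern is trivial. If $U\in H$, we remove $U$ as a layer of cost $0$. Otherwise, let $U_j$ be the union of the regions that spare at least $j$ places of $U$, and let $e_j=|U\setminus U_j|$. Note that $e_1=0$.

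Let $k\ge1$ be least with $e_{k+1}\ge k$. It exists and satisfies $k\le|U|$. By minimality, $e_j<j$ for all $j\le k$. Thus, $V_j=U_j$ and $s_j=j-e_j$ define a ladder of height $k$.

The regions that spare at most $k$ places form a nonempty layer of cost at most $k$. The other regions have union $U_{k+1}$, and the induction hypothesis applies to them. If their ladder starts with $(V',s')$, then
$$s'+|V_k\setminus V'|\ge1+e_{k+1}-e_k\ge s_k+1.$$
So the two ladders can be concatenated. The construction takes polynomial time. ∎

In particular, the rank does not increase when regions are removed.

**Example 6.** Nested patterns have rank $1$. Two regions $R,R'$ have rank $1+\min(|R\setminus R'|,|R'\setminus R|)$: remove the larger region first, and use the ladder $V_j=R\cup R'$, $s_j=j$. So only nested patterns have rank $1$.

A pattern on $r\geq 1$ places has rank at most $r$, as shown by a single layer. The pattern of $r$ singletons has rank $r$, by the ladder $V_j=U$, $s_j=j$.

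A single region can raise the rank arbitrarily. Adding $\{z\}$ to the nested regions $\{p_1\},\{p_1,p_2\},\dots,\{p_1,\dots,p_h\}$ gives rank $h+1$, by the ladder $V_j=\{z,p_1,\dots,p_{h+1-j}\}$, $s_j=1$.

## 4 Layerings yield short covering runs

Consider all counter systems over $(C,H)$ with at most $n$ states, and all upward closed sets $X$ with $\|X\|\le n$. Let $L_{C,H}(n)$ be the least bound such that, in all these cases, every configuration of $\mathrm{Pre}^*(X)$ reaches $X$ within $L_{C,H}(n)$ steps. A step decrements a counter at most once, so
$$\|\mathrm{Pre}^*(X)\|\le n+L_{C,H}(n).\tag{4}$$

For $n\ge2$, let $B_1(n)=n^2$ and $B_{j+1}(n)=B_j^n(n)$. Sums and products of two numbers up to $n$ are at most $B_j(n)$. In this section, we prove the following result.

**Theorem 7.** *Let $H$ have rank $d$, and let $\kappa=5^{|C|+|H|}$. Then $L_{C,H}(n)\le B_d^\kappa(n)$ for all $n\ge\kappa+5$. If $d=1$, then also $L_{C,H}(n)\le n^a$ for all $n\geq2$, where $\log a\le(|C|+2)^{O(|H|+1)}$.*

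We build $(C,H)$ by alternately adding ordinary counters and layers.

### 4.1 Adding ordinary counters

**Lemma 8.** *Let $L_e=L_{C\cup D,H}$, where $D$ is a set of $e$ fresh counters, and let $N=n+L_e(n)$. Then*
$$L_{e+1}(n)\le L_e(n)+L_0\big(n(N+1)^{e+1}\big).$$

*Proof.* Let $|D|=e+1$. For $p\in D$, let $Y_p$ consist of the configurations with $p\ge N$ that can reach $X$ when $p$ is ignored, both in the system and in $X$. Such a configuration reaches $X$ within $L_e(n)$ steps, since $p$ stays at least $n$ during that time. By (4), the upward closed set $Y=X\cup\bigcup_pY_p$ has norm at most $N$.

A configuration of $\mathrm{Pre}^*(X)$ with some $p\in D$ at least $N$ belongs to $Y$. So a run to $X$ either starts in $Y$, or visits $Y$ before any counter of $D$ exceeds $N$. In the latter case, we store $D$ in the control state. This gives a system over $(C,H)$ with at most $n(N+1)^{e+1}$ states, in which we find a short run to $Y$. ∎

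### 4.2 Adding a layer

**Lemma 9.** *Let $H'\subsetneq H$ and $U=\bigcup H$. Suppose that each region of $H\setminus H'$ spares at most $k$ counters of $U$. Let $L=L_{U,H}$ and $L'=L_{U,H'}$.*

1. *If $k=0$, then $L(n)\le(n+1)(L'(n)+1)$.*
2. *Suppose that $k\ge1$, and that $L'(n)\le B_j^a(n)$ for all $n\ge n_0$, where $n_0\geq\max(a+5,|H|,k+1)$. Then $L(n)\le B_{j+k}^5(n)$ for all $n\ge n_0$.*

*Proof.* Call a reset of a region of $H\setminus H'$ a *layer step*. Let $Y_0=X$. Given $Y_t$, let $Z_t$ be the set of configurations that reach $Y_t$ without layer steps. If some configuration outside $Y_t$ has a layer step into $Z_t$, let $\gamma_t$ be a minimal one, and let $Y_{t+1}=Y_t\cup{\uparrow}\gamma_t$.

No $\gamma_t$ is above an earlier one, so by Dickson's lemma the process stops at some time $\tau$. Then $Z_\tau$ is closed under predecessors, and so equals $\mathrm{Pre}^*(X)$.

Let $\mu_t$ be the maximum of $n$ and the norms of $\gamma_0,\dots,\gamma_{t-1}$. By minimality, $\gamma_t$ is zero on the region that it resets, and its norm is at most $\|Z_t\|$. Thus, (4) yields
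$$\mu_{t+1}\le\mu_t+L'(\mu_t).\tag{5}$$
From $Z_t$, at most $L'(\mu_\tau)+1$ steps lead to $X$ or to some $Z_{t'}$ with $t'<t$. Hence, every configuration of $\mathrm{Pre}^*(X)$ reaches $X$ within
$$(\tau+1)(L'(\mu_\tau)+1)\tag{6}$$
steps. If $k=0$, then the $\gamma_t$ are distinct and have norm $0$. So $\tau\le n$ and $\mu_\tau=n$, which proves Item 1.

For Item 2, a *slice* is a set of configurations given by fixing the state and the values of some counters. Its *dimension* is the number of other counters. Let $G_0(m)=m$, and $G_\ell=B_{j+\ell}^2$ for $\ell\ge1$.

**Claim 10.** *Let $\ell\le k$ and $\mu_t\le m$. Suppose that $\gamma_t,\dots,\gamma_{t'-1}$ lie in a union of at most $m$ slices of dimension at most $\ell$, whose fixed values are at most $m$. Then $\mu_{t'}\le G_\ell(m)$.*

We use induction on $\ell$. The case $\ell=0$ is immediate. For $\ell\ge1$, let $g=B_{j+\ell-1}$, so that $G_{\ell-1}\le g^2$.

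Let $\gamma_u$ be the first of these configurations in a slice of dimension $\ell$. If there is none, the induction hypothesis suffices. Otherwise, it gives $\mu_u\le g^2(m)$, and (5) gives $\mu_{u+1}\le m'$, where $m'=g^{a+3}(m)$.

Later configurations in the same slice are not above $\gamma_u$, so one of their $\ell$ free counters is below $m'$. We may thus replace this slice by $\ell m'$ slices of dimension $\ell-1$. There are now at most $(\ell+1)m'\le g^{a+4}(m)$ slices. So the hypotheses hold at time $u+1$, with $g^{a+4}(m)$ in place of $m$ and one slice of dimension $\ell$ fewer.

After at most $m$ such rounds, a last use of the induction hypothesis gives
$$\mu_{t'}\le g^{(a+4)(m+1)}(m)\le g^{m^2}(m^2)=B_{j+\ell}(m^2)\le G_\ell(m).$$
This proves the claim.

All $\gamma_t$ lie in $n|H|\le n^2$ slices of dimension at most $k$, whose fixed values are $0$. Let $B=B_{j+k}$ and $M=B^3(n)$. Claim 10 with $m=n^2$ gives $\mu_\tau\le M$. As the $\gamma_t$ are distinct,
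$$\tau+1\le(M+1)^{k+1}\le M^{2^M}=B_2(M)\le B(M).$$
Moreover, $L'(M)+1\le B_j^{a+1}(M)\le B(M)$. So (6) is at most $B(M)^2\le B^5(n)$. ∎

### 4.3 Proof of Theorem 7 and of the upper bounds

*Proof of Theorem 7.* With no counters, $L(n)\le n\le B_1(n)$. We traverse an optimal layering backwards. To pass from $H_{j+1}$ to $H_j$, we first add the missing counters of $\bigcup H_j$, and then the layer. Finally, we add the remaining counters of $C$.

Suppose that the current bound is $B_j^a$.

- Adding one counter gives $B_j^{2a+3}$, by Lemma 8 with $e=0$.
- Adding a layer of cost $0$ gives $B_j^{a+2}$, by Lemma 9.
- Adding a layer of cost $k\ge1$ gives $B_{j+k}^5$, by Lemma 9.

There are at most $|C|+|H|$ steps, and each multiplies the exponent by at most $5$. The index grows by the total cost $d-1$.

If $d=1$, we add the counters in batches instead. Suppose that $L_0(n)\le n^a$ and $L_e(n)\le n^{a_e}$ for $n\geq 2$. Lemma 8 allows $a_{e+1}=5(e+1)\,a\,a_e$. So a batch turns $a$ into at most $(5a|C|)^{|C|+1}$, and a layer turns $a$ into $a+3$. There are at most $|H|+1$ batches. ∎

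For $d\ge2$, we have $B_d\le A_d^a$ for a constant $a$ depending on $d$. Indeed, $B_2\le A_2^3$, and $B_d\le A_d^a$ implies
$$B_{d+1}(n)\le A_d^{an}(n)\le A_{d+1}((a+1)n)\le A_{d+1}^{a+1}(n).$$

To decide coverability, we apply Theorem 7 with $n$ exponential in the input size, and guess a run of the resulting length. Since $B_d^\kappa(n)\le B_{d+1}(n)$, this gives the following.

**Corollary 11.** *For $d\geq2$, coverability for nets of rank at most $d$ is in $\mathbf F_{d+1}$. For nets of rank $1$, it is in 2-EXPSPACE, and in EXPSPACE if the number of regions is bounded.*

## 5 Ladders yield hardness

In this section, we prove the following result. *State reachability* asks whether a given state can be reached from $q_{\rm src}(\mathbf 0)$.

**Proposition 12.** *Let $H$ have rank $d$, and let $U=\bigcup H$.*

1. *If $d\ge3$, state reachability for systems over $(U,H)$ is $\mathbf F_d$-hard.*
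2. *If $d\ge2$, it is $\mathbf F_{d+1}$-hard when ordinary counters may be added.*

We describe systems as programs. The instruction **loop** repeats its body a nondeterministic number of times, and decrementing an empty counter blocks. We fix a ladder of height $\rho=d-1$.

### 5.1 Producing a budget

The following construction is classical [11].

**Lemma 13.** *For $d\ge2$ and $n\geq1$, there is a program without resets on counters $x_1,\dots,x_d$ whose terminating runs from $\mathbf 0$ end with at most $A_d(n)$ tokens in total. One of them ends in $\{x_1\colon A_d(n)\}$.*

*Proof.* Define:

- $\mathrm{Up}_1$: **loop** {$x_1$−−; $x_2$ += 2}; **loop** {$x_2$−−; $x_1$++}.
- $\mathrm{Up}_{j+1}$: **loop** {$x_1$−−; $x_{j+2}$++}; $x_1$++; **loop** {$x_{j+2}$−−; $\mathrm{Up}_j$}.

We claim that $\mathrm{Up}_j$ turns $v$ tokens in $x_1,\dots,x_{j+1}$ into at most $A_j(v)$. This is clear for $j=1$. Suppose that the first loop of $\mathrm{Up}_{j+1}$ leaves $b$ tokens in $x_{j+2}$ and $a=v-b$ elsewhere. After $t\le b$ iterations of the second loop, the total is at most $A_j^t(a+1)+b-t\le A_j^{a+b}(1)$, as required.

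If all loops are exhausted, $\mathrm{Up}_j$ maps $\{x_1\colon v\}$ to $\{x_1\colon A_j(v)\}$. The program increments $x_1$ and runs $n$ copies of $\mathrm{Up}_{d-1}$. ∎

### 5.2 Registers

A reset may destroy values that are still needed. We therefore keep values in *registers*, which travel between counters. Each register sits on its own counter, recorded in the control state. The other counters are *free*.

To *move* a register from $p$ to a free counter $q$, we run **loop** {$p$−−; $q$++} and update its position. The move is *complete* if it empties $p$. Suppose that at most $s_j$ registers sit in $V_j$. We use three operations at level $j$.

- To *shift* a $j$-region $R$, move every register in $R$ to a free counter of $V_j\setminus R$, and reset $R$. There is enough room, since $|V_j\setminus R|\ge s_j$.
- To *discard* a register in $V_j$, forget it and shift a $j$-region containing its position. This is also possible with $s_j+1$ registers in $V_j$.
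- To *sweep* $V_j$, shift all $j$-regions in turn.

After a sweep, all free counters of $V_j$ are empty. Indeed, each has been reset, and a counter vacated during a shift is reset by that shift.

### 5.3 Checking a budget

Let $\alpha_j(v)$ be the largest $n\ge1$ with $A_j(n)\le v$, or $0$ if there is none. Thus, $\alpha_1(v)=\lfloor v/2\rfloor$, and $\alpha_j(0)=\alpha_j(1)=0$. Since $A_j$ is strictly increasing and $A_{j+1}(n+1)=A_j(A_{j+1}(n))$, we have
$$\alpha_j(v)\le\alpha_j(v+1)\le\alpha_j(v)+1,\qquad\alpha_{j+1}(v)=1+\alpha_{j+1}(\alpha_j(v))\ \text{ for }v\ge2.\tag{7}$$

**Lemma 14.** *There is a program $\mathrm{Inv}$ over $V_1$ that also increments an external output $c_0$, with the following property. Start it with $v$ tokens in a known counter of $V_1$ and none in the others. Then every terminating run increments $c_0$ at most $\alpha_d(v)$ times, and one does so exactly $\alpha_d(v)$ times.*

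*Proof.* The program keeps a stack of registers $c_1,\dots,c_j$, where $j\in[1..\rho]$ is the *depth* and $c_j$ is the *top*. Initially, $c_1$ holds the input. We maintain this invariant:

> At depth $j$, the top sits in $V_j$, and at most $s_j$ registers sit in $V_j$.

We let $\mathrm{Inv}=\mathrm{Inv}_1$, where:

- $\mathrm{Inv}_\rho$: **loop** {check $c_\rho\ge2$; $c_{\rho-1}$++; *halve*}.
- $\mathrm{Inv}_j$, for $j<\rho$: **loop** {check $c_j\ge2$; $c_{j-1}$++; *push*; $\mathrm{Inv}_{j+1}$; *pop*}.

The check decrements twice and increments twice. The operation *halve* shifts a $\rho$-region containing the top, but the move of the top consumes two tokens for each one that it produces.

**Push at depth $j$.** Let $E=V_j\setminus V_{j+1}$. We rename the top to $c_{j+1}$ and proceed as follows.

1. If the top sits on some $p\in E$, choose a $j$-region $R$ containing $p$.
   - (a) Suppose that there is $q\in V_{j+1}\setminus R$. If a register sits on $q$, move it to a free counter of $V_j\setminus R$. One exists, as at most $s_j-1$ registers sit there. Then move the top to $q$, and shift $R$.
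   - (b) Otherwise, $E$ contains $p$ and $V_j\setminus R$, so $|E|\ge s_j+1$. Move all registers in $V_{j+1}$ to free counters of $E$, and move the top into $V_{j+1}$. Declare $p$ *blocked*: it does not count as free until the matching pop.
2. Create a new register $c_j$ on a free counter of $V_j$, within $E$ if possible.
3. While $E$ has a free counter and the top is not alone in $V_{j+1}$, move the register of least index in $V_{j+1}$ to $E$.

After case (b), $E$ has room for $c_j$, so the top is alone in $V_{j+1}$. In the other cases, either the top ends up alone, or $E$ is full and at most $s_j+1-|E|\le s_{j+1}$ registers sit in $V_{j+1}$. So the invariant holds at depth $j+1$.

**Pop back to depth $j$.** We discard the top at level $j+1$ and sweep $V_{j+1}$. If the matching push blocked $p$, we unblock it and shift a $j$-region containing it. No register has left or entered $V_j$, and the new $c_j$ replaces the old top. So the invariant holds at depth $j$.

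**Incomplete moves.** Tokens left behind by a move are *litter*, owned by the moved register. They remain litter until they are reset, or until a register is put on their counter and picks them up. Tokens of a blocked counter or a discarded register are regarded as lost, since they are reset before any register reaches them.

**Claim 15.** *A register only picks up litter whose owner has a smaller index. At the start of an iteration of $\mathrm{Inv}_j$, the top owns no litter.*

Litter made by a shift is reset before any register is put on it. The same holds for the litter of the top in step 1(a). The other litter of that step is picked up at once by the top.

All remaining litter is made in step 1(b) or 3 of a push, say at depth $j$. It lies in $V_{j+1}$. Its owners have index at most $j$, and smaller than that of every register in $V_{j+1}$ at the end of the push. The sweep of the matching pop removes whatever is left of it. Until then, the owners keep their indices. The only registers put on $V_{j+1}$ meanwhile are those just mentioned and those created later, whose indices exceed $j$. This proves the claim.

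**The potential.** Let $v_h$ be the number of tokens on the position of $c_h$, plus its litter. At depth $j$, let
$$\Phi=c_0+\alpha_d\Big(v_1+\alpha_{d-1}\big(v_2+\dots+\alpha_{d-j+1}(v_j)\dots\big)\Big).$$
Initially, $\Phi=\alpha_d(v)$. We show that $\Phi$ never increases, where we group each increment of $c_{j-1}$ with the renaming or halving that follows it.

- For $j<\rho$, the check, increment and renaming replace $\alpha_{d-j+1}(v_j)$ by $1+\alpha_{d-j+1}(0+\alpha_{d-j}(v_j))$. These are equal by (7), since $v_j\ge2$.
- For $j=\rho$, they replace $\alpha_2(v_\rho)$ by at most $1+\alpha_2(\alpha_1(v_\rho))$, which is again equal to it.
- Discarding the top removes a nonnegative term, and losing tokens cannot increase $\Phi$.
- Picking up a token of litter moves one unit from $v_h$ to some $v_{h'}$ with $h'>h$. By (7), the term added to $v_h$ grows by at most one.

Hence, $c_0\le\alpha_d(v)$ at termination.

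Finally, consider the run in which all moves are complete, halving is maximal, and each $\mathrm{Inv}_j$ iterates until its top is at most $1$. It makes no litter. It terminates because, by induction, an iteration of $\mathrm{Inv}_j$ replaces the top value $u\geq2$ by $\alpha_{d-j}(u)<u$. It keeps $\Phi$ constant, so it ends with $c_0=\alpha_d(v)$. ∎

### 5.4 Proofs of Proposition 12, Theorem 1 and Corollary 2

*Proof of Proposition 12.* For Item 1, we reduce from bounded halting with bound $N=A_d(n)$. The system has three phases.

*Budget.* By (3), we can run Lemma 13 inside $V_1$. We put a register $b$ on $x_1$ and sweep $V_1$. If $s_2=1$ and $b$ sits in $V_2$, we move $b$ to the nonempty set $V_1\setminus V_2$ and reset all $2$-regions. We then create registers $x,y$ on free counters of $V_2$. There is room for them, and at most $s_2+1$ registers now sit in $V_2$.

*Simulation.* The registers $x,y$ simulate the Minsky machine. An increment takes a token from $b$, and a decrement returns one. A zero test discards the register at level $2$ and creates it anew in $V_2$. On reaching $q_{\rm tgt}$, we may discard $x$ and $y$. All free counters are empty after each of these operations.

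*Check.* We run $\mathrm{Inv}$ on $b$, and count its output up to $n$ in the control state. We accept if it terminates with count $n$.

A bounded halting run gives an accepting run, by making all moves complete. Conversely, acceptance implies $b\ge N$ at the start of the check, by Lemma 14. Lemma 13 produced at most $N$ tokens, and no token was created between then and the check. So no reset removed a token in that period. Hence, all moves of the simulation were complete and all registers discarded there were zero. The simulation was thus faithful, with $x+y\le N$.

For Item 2, let $N=A_{d+1}(n)$. We run Lemma 13 on $d+1$ ordinary counters and take $b=x_1$. The simulation is as before, with $x,y$ in $V_1$ and discards at level $1$.

The check uses $z_0=b$ and fresh ordinary counters $z_1,\dots,z_n$. For $t=1,\dots,n$, we move $z_{t-1}$ into $V_1$, run $\mathrm{Inv}$ with output $z_t$, and reset all $1$-regions. Finally, we decrement $z_n$. This can succeed iff $\alpha_d^n(b)\ge1$, i.e. iff $b\ge A_d^n(1)=N$. We conclude as before. ∎

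Both reductions take polynomial time for fixed $H$, and exponential time when $H$ varies.

Theorem 1 follows from Corollary 11, Proposition 12 and Lipton's lower bound [10]. Items 1 and 3 of Corollary 2 follow by also using Example 6 and the gadget (1). For Item 2, we apply the first reduction to two disjoint regions of size $n-1$, which have rank $n$. The Ackermann upper bound is from [8].

## 6 In-between soundness

We now prove Theorem 3. We first define a property, then decide it, and finally prove the lower bounds for all in-between properties.

### 6.1 A property based on coverability

We may assume that no transition resets $i$. Otherwise, we add a fresh initial place $i'$ and a transition $i'\to i$, and evaluate the property on the new net. Up-to-$k$ soundness of the new net implies that of the old one.

Conversely, let the old net be generalised sound. Then no nonredundant transition resets $i$ [4]: a run ending with the first such reset would lead from $\{i\colon j\}$ and $\{i\colon j+1\}$ to the same marking. So merging $i'$ into $i$ maps reachable markings of the new net to reachable markings of the old one. This merge can be performed by the new transition, so the new net is generalised sound.

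Let $T_0$ be the set of nonredundant transitions. Let $S$ be the set of places that no transition of $T_0$ resets. We view $\mathbb N^S$ as a set of markings. Let $\Lambda\subseteq\mathbb Z^S$ be the group generated by the vectors $\Delta(t)=(t^\bullet-{}^\bullet t)|_S$ for $t\in T_0$. Let
$$M=\{(j,\mathbf s)\in\mathbb N\times\mathbb N^S:\mathbf s-\{i\colon j\}\in\Lambda\}.$$
If $\{i\colon j\}\to^*\mathbf m$, then $(j,\mathbf m|_S)\in M$.

**Definition 16.** Property $\mathcal C_k$ is the conjunction of these conditions:

1. if $(0,\mathbf s)\in M$, then $\mathbf s=\mathbf 0$;
2. if $(j,\mathbf s)\in M$, then $\mathbf s$ can cover $\{f\colon j\}$ using transitions of $T_0$;
3. for $j\in[1..k]$, no marking $\mathbf m>\{f\colon j\}$ is reachable from $\{i\colon j\}$.

**Proposition 17.** *Property $\mathcal C_k$ is $k$-in-between.*

*Proof.* Assume $\mathcal C_k$, and let $\{i\colon j\}\to^*\mathbf m$ with $j\le k$. By Condition 2, $\mathbf m|_S$ can cover $\{f\colon j\}$, and hence so can $\mathbf m$. By Condition 3, it then reaches $\{f\colon j\}$ exactly.

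Now assume generalised soundness. Condition 3 follows from (2). Let $G$ be the set of pairs $(j,\mathbf s)\in\mathbb N\times\mathbb N^S$ such that $\{i\colon j+z\}\to^*\mathbf s+\{f\colon z\}$ for some $z$. We make four observations.

(a) *$G$ is closed under addition.* The two runs can be fired one after the other, since they reset no place of $S$.

(b) *If $(j,\mathbf s)\in G$, then $\mathbf s$ reaches $\{f\colon j\}$ using $T_0$.* This follows from soundness applied to $\mathbf s+\{f\colon z\}$.

(c) *If $(j,\mathbf s)\ge(j',\mathbf s')$ both lie in $G$, then so does their difference.* By (b), $\mathbf s+\{f\colon z\}$ reaches $(\mathbf s-\mathbf s')+\{f\colon j'+z\}$.

(d) *If $\{i\colon j\}\to^*\mathbf m$, then $(j,\mathbf m|_S)\in G$.* Concatenate runs that fire each transition of $T_0$, and complete the result by soundness. This gives a run $\zeta$ from some $\{i\colon z\}$ to $\{f\colon z\}$ that resets every place outside $S$. So $\zeta$ leads from $\mathbf m+\{i\colon z\}$ to $\mathbf m|_S+\{f\colon z\}$.

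Apply (d) just before and just after a firing of $t\in T_0$. This shows that $(0,\Delta(t))$ is a difference of two elements of $G$. Moreover, $(j,\{i\colon j\})\in G$. By (a), every element of $M$ is a difference of two elements of $G$, and by (c) it lies in $G$. Conditions 1 and 2 now follow from (b) and (2). ∎

### 6.2 Deciding the property

Fix a pattern of rank $d$, and let $U$ be the set of resetable places of the input net. The key point is that the ordinary places never need to be treated as counters. We reduce $\mathcal C_k$ to coverability queries for systems with counters $U$ and exponentially many states.

**Computing $T_0$.** We maintain a set $\Omega$ of ordinary places, initially $\{i\}$. Consider the transitions whose ordinary inputs lie in $\Omega$, and project them onto $U$. Call such a transition $t$ *found* if ${}^\bullet t\cap U$ can be covered from $\mathbf 0$ in this projection. We add the ordinary outputs of found transitions to $\Omega$, and repeat until $\Omega$ is stable.

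Every place of $\Omega$ can be marked from some $\{i\colon j\}$. By concatenating runs, all of them can receive arbitrarily many tokens at once. So runs of the projection lift to the net, and found transitions are nonredundant. Conversely, by induction along a run from $\{i\colon j\}$, every transition of the run is eventually found.

**Conditions 1 and 2.** We use Pottier's bound [12]. If an integer matrix $\mathbf A$ has $r$ rows, each of $\ell_1$-norm at most $a$, then the nonnegative integer solutions of $\mathbf A\mathbf x=\mathbf 0$ are generated by those of $\ell_1$-norm at most $(1+a)^r$. We apply this to
$$\mathbf s-\{i\colon j\}=\sum_{t\in T_0}(x_t-y_t)\,\Delta(t).$$
It shows that the monoid $M$ is generated by its elements with entries at most $K=(2|T|+3)^{|P|}$.

It suffices to check Conditions 1 and 2 on these elements. For Condition 2, this holds because covering runs can be fired one after the other, as in (a). Membership in $M$ is a system of linear equations over $\mathbb Z$, solvable in polynomial time.

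**Bounding the ordinary places.** Suppose that Condition 1 holds. Then each $(j,\mathbf s)\in M$ is a sum of at most $j$ nonzero generators, so its entries are at most $jK$. Runs over $T_0$ preserve membership in $M$. Hence, in all queries of Conditions 2 and 3, the ordinary places hold at most $\max(k,K)\cdot K$ tokens. We store them in the control state.

By Theorem 7, each positive query has a witness of length $B_d^\kappa(n)$, where $n$ is exponential and $\kappa$ depends only on the pattern. If $d=1$, this length is exponential, and we guess the run step by step in polynomial space. If $d\geq2$, the whole procedure is in $\mathscr F_d$.

This proves the upper bounds of Theorem 3. With no restriction on the pattern, the same procedure takes Ackermannian time.

### 6.3 Lower bounds for all in-between properties

**Lemma 18.** *Let a system over $(\bigcup H,H)$ with states $q_{\rm src},q_{\rm tgt}$ be given. One can build in polynomial time a reset workflow net that follows $H$ and has at most one reset transition per region. It is generalised sound if $q_{\rm tgt}$ is reachable from $q_{\rm src}(\mathbf 0)$, and not $1$-sound otherwise.*

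*Proof.* We may assume that the control graph has a path from $q_{\rm src}$ to every state. We add two chains of fresh states, each resetting all regions in turn.

- The *restart chain* can be entered from $i$ and from every original state. It ends in $q_{\rm src}$.
- The *exit chain* can be entered from $q_{\rm tgt}$. It ends in $f$.

At the first state of the restart chain, we add loops that increment and decrement each counter. We then translate the system into a net using (1). Every node lies on a path from $i$ to $f$.

With one token in $i$, each restart begins a faithful simulation from $q_{\rm src}(\mathbf 0)$. If $q_{\rm tgt}$ is unreachable, then $f$ is never marked and the net is not $1$-sound.

Suppose that $q_{\rm tgt}$ is reachable, and consider a marking reachable from $\{i\colon k\}$. The places $i$ and $f$, the states and the waiting places hold $k$ *control tokens* in total. The places $\mathit{call}_R$ and $\mathit{done}_R$ together hold as many tokens as the waiting places for $R$.

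We first complete all pending resets. Then we bring the control tokens to $f$ one by one. A token outside the exit chain restarts and follows the run to $q_{\rm tgt}$, which extra tokens in the counters cannot block.

Once $f$ holds $k$ tokens, only counters can be nonempty. Consider the last increment of a counter in the whole run. Just after it, some control token has not yet entered the exit chain. So the whole chain is traversed later, which marks each $\mathit{call}_R$. These places end up empty, so every region is reset after the last increment. Thus, we have reached $\{f\colon k\}$. ∎

Every in-between property separates the two outcomes of Lemma 18. So Proposition 12(1) gives $\mathbf F_d$-hardness for $d\geq3$. Two disjoint regions of growing size give Ackermann-hardness, as in Section 5.4.

It remains to show PSPACE-hardness, for which no resets are needed. A linear bounded Turing machine is encoded by a net whose places are partitioned into components $P_1,\dots,P_m$, one for the head and one per tape cell. Each component initially holds one token, and transitions preserve its number of tokens. The machine accepts iff some place $q\in P_1$ can be marked.

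We repeatedly delete the places that have no path from an initially marked place, together with the transitions that consume from them. We may assume that $q$ survives. We then add places $i,f,e_1,\dots,e_m$ and these transitions:

- $i\to e_1+\dots+e_m$;
- $p\to e_a$ for each $p\in P_a$;
- $e_1+\dots+e_m\to$ the initial marking;
- $q+e_2+\dots+e_m\to f$.

If the machine rejects, a single case never marks $f$. Suppose that it accepts. In every reachable marking, all sets $P_a\cup\{e_a\}$ hold the same number of tokens. We can empty $i$, gather all tokens in the places $e_a$, and complete the cases one at a time. So the net is generalised sound. This finishes the proof of Theorem 3.

## 7 When $1$-soundness is decidable

We prove Theorem 4 using two known results.

- Reachability is decidable for counter systems with a nested pattern [1, 14]. This extends to downward closed sets of sources and targets, by adding loops that fill and drain counters.
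- The minimal elements of an upward closed set $Y\subseteq\mathbb N^U$ are computable if one can decide, for each $\mathbf v\in(\mathbb N\cup\{\omega\})^U$, whether $Y$ has an element below $\mathbf v$ [18].

*Proof of Theorem 4.* Suppose that any two incomparable regions of the net have union $U$, the set of all its resetable places. Let $D$ be the downward closed set of markings that cannot cover $\{f\colon k\}$. The net is $k$-sound iff $\{i\colon k\}$ reaches neither a marking strictly above $\{f\colon k\}$ nor $D$. The first condition is a coverability question, so we may assume that it holds.

By Theorem 7, we can compute $D$, and a number $\ell$ such that every marking outside $D$ covers $\{f\colon k\}$ within $\ell$ steps. Suppose that some ordinary place can receive more than $\ell+k$ tokens, which is again a coverability question. Such a marking either lies in $D$ or strictly covers $\{f\colon k\}$ after at most $\ell$ steps, so the net is not $k$-sound. Otherwise, we store the ordinary places in the control state. It remains to decide whether a system with counters $U$ can reach $D$.

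Runs whose reset regions are nested are handled by the first result above. Any other run has a shortest suffix that resets two incomparable regions. This suffix starts by resetting some $R$. Its remaining resets are nested, and include a region $R'$ incomparable with $R$.

Let $Y$ be the set of configurations that reach $D$ by a run of this form. As $R\cup R'=U$, such a run resets every counter. From a larger configuration, it therefore ends in the same configuration. So $Y$ is upward closed.

Whether $Y$ has an element below $\mathbf v$ is decidable by the first result. We enumerate the first step and the nested subfamily, and record in the state whether a suitable $R'$ has been reset. By the second result, we can compute $Y$. Reaching $Y$ is a coverability question.

For undecidability, let $R,R'$ be incomparable regions of $H$, and let $z\in\bigcup H$ lie in neither. Choose $x\in R\setminus R'$ and $y\in R'\setminus R$. We simulate a Minsky machine on $x$ and $y$, and replace zero tests by resets of $R$ and $R'$. Each increment or decrement is also applied to $z$. So $z$ equals $x+y$ plus the number of tokens lost in resets.

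We apply the construction of Lemma 18 with two changes. The exit chain can be entered from every original state. Further, $q_{\rm tgt}$ leads to a new state $q_{\rm halt}$, whose only transition decrements $z$ and enters the exit chain.

A single case can always complete, unless it is in $q_{\rm halt}$ with $z=0$. This situation is reachable iff the machine has a run from $q_{\rm src}(0,0)$ to $q_{\rm tgt}(0,0)$, which is undecidable. ∎

## 8 Conclusion

The complexity of coverability under cancellation is determined by the rank of the pattern. The number of regions alone does not determine it: two regions can make the problem Ackermann-hard, while any number of nested regions leaves it elementary.

The same rank governs in-between soundness. No in-between property avoids Ackermannian complexity in general. For a fixed nested pattern, however, one can be decided in polynomial space, which is the cost of generalised soundness without resets.

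### 8.1 Other future work

Two gaps remain. For nested patterns with an unbounded number of regions, we only locate coverability between EXPSPACE and 2-EXPSPACE. For in-between soundness at rank $d\ge2$, we determine the Grzegorczyk level but no complete class. It would also be natural to look for an analogue of the rank for transfer arcs.

## References

1. S. Akshay, S. Chakraborty, A. Das, V. Jagannath, S. Sandeep. On Petri nets with hierarchical special arcs. CONCUR 2017.
2. W. van der Aalst, K. van Hee, A. ter Hofstede, N. Sidorova, H. Verbeek, M. Voorhoeve, M. Wynn. Soundness of workflow nets with reset arcs. *Transactions on Petri Nets and Other Models of Concurrency* III, 2009.
3. A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. LICS 2026.
4. M. Blondin, A. Finkel, P. Hofman, F. Mazowiecki, P. Offtermatt. Soundness of reset workflow nets. LICS 2024. arXiv:2503.04440.
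5. M. Blondin, F. Mazowiecki, P. Offtermatt. The complexity of soundness in workflow nets. LICS 2022.
6. D. Chistikov, W. Czerwiński, P. Hofman, F. Mazowiecki, H. Sinclair-Banks. Acyclic Petri and workflow nets with resets. FSTTCS 2023.
7. C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
8. D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
9. K. van Hee, N. Sidorova, M. Voorhoeve. Generalised soundness of workflow nets is decidable. ICATPN 2004.
10. R. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
11. E. Mayr, A. Meyer. The complexity of the finite containment problem for Petri nets. *Journal of the ACM* 28(3), 1981.
12. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
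13. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
14. K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electronic Notes in Theoretical Computer Science* 223, 2008.
15. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.
16. S. Schmitz. The parametric complexity of lossy counter machines. ICALP 2019.
17. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
18. R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.
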